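\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\tH}{\widetilde H}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
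\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Multiple harmonic $q$-sums at all roots of unity]
{Multiple harmonic $q$-sums at all roots of unity and a family of symmetric multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takeyama and Tasaka obtained the $t$-adic symmetric multiple zeta values by expanding multiple harmonic $q$-sums at $q=e^{2\pi i/m}$ and letting $m\to\infty$.
We determine the behaviour of these sums at all primitive roots of unity, for complex $t$, with a uniform and optimal error term.
The limits form a family indexed by the cuts of $\Q$, and the known limit is one member of it.
For almost every cut the limit map has the smallest possible kernel, so that all homogeneous relations among its values also hold for $\pp$-adic finite multiple zeta values.
\end{abstract}

\maketitle

\section{Introduction}

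The Kaneko--Zagier conjecture \cite{KZ} predicts that finite and symmetric multiple zeta values obey the same relations.
Its refinement \cite{Jar,OSY,Ros} predicts the same for the $\pp$-adic values $\zeta_{\hA}(\kk)$ and the $t$-adic values $\zeta_{\hS}(\kk)$; see \cite{Sek} for its present status.

The multiple harmonic $q$-sum $H_{m-1}(\kk;q)$ is a common source of the two sides.
This was found by Bachmann, Takeyama and Tasaka \cite{BTT}, and extended to colored values in \cite{Tas}.
Takeyama and Tasaka \cite{TT} then considered $H_{p-1}(\kk;q)$ modulo powers of $[p]=(1-q^p)/(1-q)$.
They proved that it gives $\zeta_{\hA}(\kk)$ at $q=1$, and that its Taylor coefficients at $q=e^{2\pi i/p}$ converge to those of a lift $\widehat\xi(\kk)$ of $\zeta_{\hS}(\kk)$.
We recall this in \S\ref{sec:known}.
Later papers such as \cite{Ish,Mae} prove further relations in this setting.
A congruence modulo $[p]^n$ is a statement about all primitive $p$-th roots of unity, but to our knowledge the analytic limit for a general index has been found only at $e^{\pm2\pi i/p}$.

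In \S\ref{sec:limits} we treat all primitive roots.
To each cut $x$ of $\Q$ we attach a series $\xi_x(\kk;t)$ whose summation variables $j\in\Z\setminus\{0\}$ are ordered by the fractional parts of $jx$.
Let $ab\equiv1\bmod m$ and $q=\exp\big(2\pi i(a/m+t/m^2)\big)$.
Our main result, Theorem \ref{thm:main}, is the estimate
\begin{equation}\label{eq:intro}
\Big(\frac{-2\pi i}{m(1-q)}\Big)^{\wt(\kk)}H_{m-1}(\kk;q)=\xi_x(\kk;t)+O\Big(\frac1m+\Big|\frac bm-x\Big|+\frac1{N^3}\Big),
\end{equation}
where $N$ is the least denominator of a fraction strictly between $b/m$ and $x$.
It holds for every index, uniformly in $a$, $m$ and $x$, with no Diophantine condition.
The variable $t$ ranges over compact subsets of the largest possible complex domain, and each of the three error terms is of the correct order.
The analytic limit of \cite{TT} is the case $a=1$, $x=0^+$, read coefficientwise and without a rate.
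We deduce a necessary and sufficient condition for convergence along a sequence of roots of unity, and the limiting distribution of the Galois conjugates.

In \S\ref{sec:relations} we turn to relations.
Each cut defines a limit map $\phi_x$ on the space $\cZ_k^{\mathcal O_n}$ spanned by the $q$-sums of weight $k$ modulo $[p]^n$.
All these maps kill the multiples of $1-q$.
Theorem \ref{thm:kernel} says that for almost every $x$ nothing else is lost:
\begin{equation}\label{eq:intro2}
\ker\phi_x=(1-q)\cZ_{k-1}^{\mathcal O_n}\qquad\text{for all $k$ and $n$}.
\end{equation}
For such $x$, every homogeneous relation among the $\xi_x(\kk;t)$ descends to both $\zeta_{\hA}(\kk)$ and $\zeta_{\hS}(\kk)$.
This does not prove either implication of the Kaneko--Zagier conjecture, which concerns the particular cut $0^+$.
Indeed, we show that \eqref{eq:intro2} fails for $0^+$ in weight $5$, as the experiments of \cite{TT} suggested.

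The proofs of \eqref{eq:intro} and \eqref{eq:intro2} are given in Appendices \ref{app:main} and \ref{app:kernel}.
Both rest on an exact reciprocity law for the generating series of the $q$-sums.

\subsection*{Notation}
An index is a tuple $\kk=(k_1,\ldots,k_d)$ of positive integers, and $\wt(\kk)=k_1+\cdots+k_d$.
A sum attached to the empty index equals $1$.
We put $\ee(z)=e^{2\pi iz}$, write $\{y\}$ for the fractional part of $y$, and write $\one_P$ for the indicator of a condition $P$.
Fractions are reduced and have positive denominators.
We set
\[\Omega=\C\setminus\big((-\infty,-1]\cup[1,\infty)\big).\]
The $\Q$-span of the multiple zeta values (MZVs) of weight $k$ is $\cZ_k$.
We put $\cZ=\sum_k\cZ_k$ and $\cZ[\pi i]_k=\sum_{j=0}^k(\pi i)^j\cZ_{k-j}$.

\section{Multiple harmonic $q$-sums and their known limits}\label{sec:known}

This section fixes the objects of study and states what we use from \cite{TT}.

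\subsection{$\cQ_n$-MZV and $\hA$-MZV}
With $[n]=[n]_q=(1-q^n)/(1-q)$, let
\[H_{m-1}(\kk;q)=\sum_{m>n_1>\cdots>n_d>0}\ \prod_{s=1}^d\frac{q^{(k_s-1)n_s}}{[n_s]^{k_s}}.\]
For a prime $p$, the polynomials $[1],\ldots,[p-1]$ are units of $\Z_{(p)}[q]/([p]^n)$ by \cite[Lemma 4.1]{TT}.
So we have an element $\zeta_{\cQ_n}(\kk)=(H_{p-1}(\kk;q)\bmod[p]^n)_p$ of the $\Q[q]$-algebra
\[\cQ_n=\Big(\prod_p\Z_{(p)}[q]/([p]^n)\Big)\Big/\Big(\bigoplus_p\Z_{(p)}[q]/([p]^n)\Big).\]
We write $\pp=(p)_p$ and $[\pp]=([p])_p$.
Putting $q=1$ gives the sequences $(H_{p-1}(\kk;1)\bmod p^n)_p$, each taken up to finitely many $p$.
As $n$ varies, they form the value $\zeta_{\hA}(\kk)$.

\subsection{$\hS$-MZV}
By \cite[\S2]{IKZ}, there are polynomials $\zeta^*(\kk;T)\in\sum_j\cZ_{\wt(\kk)-j}T^j$ such that
\begin{equation}\label{eq:IKZ}
H_n(\kk;1)=\zeta^*(\kk;\log n+\gamma)+O(n^{-1/2}),
\end{equation}
where $\gamma$ is Euler's constant.
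Define
\begin{multline*}
\widehat\xi(\kk)=\sum_{s=0}^d\ \sum_{l_1,\ldots,l_s\ge0}\ \prod_{j=1}^s\bigg((-1)^{k_j}\binom{k_j+l_j-1}{l_j}t^{l_j}\bigg)\\
\times\zeta^*\Big(k_s+l_s,\ldots,k_1+l_1;\frac{\pi i}2\Big)\,\zeta^*\Big(k_{s+1},\ldots,k_d;-\frac{\pi i}2\Big).
\end{multline*}
The coefficient of $t^l$ lies in $\cZ[\pi i]_{\wt(\kk)+l}$, and $\zeta_{\hS}(\kk)$ is the class of $\widehat\xi(\kk)$ modulo $\pi i$.
For $c$ prime to $m$, let $Q_{m,c}(t)$ be the solution $q$ of $[m]_q=t$ which is holomorphic near $t=0$ and has $Q_{m,c}(0)=\ee(c/m)$.

\begin{theorem}[{\cite[Theorem 4.4]{TT}}]\label{thm:TT}
As the prime $p$ tends to infinity, the Taylor series of $H_{p-1}(\kk;Q_{p,1}(t))$ converges coefficientwise to $\widehat\xi(\kk)$.
\end{theorem}

\section{Limits at all roots of unity}\label{sec:limits}

We introduce the family $\xi_x$ and state our extension of Theorem \ref{thm:TT}.

\subsection{Cuts}
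A \emph{cut} is an irrational number, or one of two symbols $r^-,r^+$ attached to a rational number $r$.
Cuts and rational numbers together are totally ordered, with $r^-<r<r^+$.
For two such elements, $|x-x'|$ is the distance between the underlying real numbers.
We denote by $N(x,x')$ the least denominator of a rational number strictly between them, and put $N(x,x')=\infty$ if there is none.
For instance, $N(r,r^+)=\infty$, and $N(r^-,r^+)$ is the denominator of $r$.

A sequence of rational numbers or cuts \emph{converges to the cut $x$} if, for each $r\in\Q$, it eventually lies strictly on the same side of $r$ as $x$.
Every bounded sequence of fractions whose denominators tend to infinity has a subsequence converging to a cut.

\subsection{Definition of $\xi_x$}
Let $x$ be a cut, and let a rational variable $y$ converge to $x$.
For $j\in\Z$ put $\fr j=\fr j_x=\lim\{jy\}\in[0,1]$.
For non-zero integers $j,j'$ write $j\succ j'$ if eventually $\{jy\}>\{j'y\}$.
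This is a total order on $\Z\setminus\{0\}$.

\begin{definition}\label{def:xi}
For an index $\kk$, a cut $x$ and $t\in\Omega$, we set
\[\xi_x(\kk;t)=\lim_{M\to\infty}\sum_{\substack{j_1\succ\cdots\succ j_d\\0<|j_s|\le M}}\ \prod_{s=1}^d\bigg(\frac1{(j_s+t\fr{j_s})^{k_s}}-\one_{k_s=1}\frac{\pi i}{2M}\bigg).\]
\end{definition}

For $x=0^+$ we obtain Kontsevich's order $-1\succ-2\succ\cdots\succ2\succ1$, with $\fr j=\one_{j<0}$.
This order underlies the series expression for $\hS$-MZVs in \cite{OSY}.

\subsection{From multiple harmonic $q$-sums to $\xi_x$}
For $r=b/m$, choose $a$ with $ab\equiv1\bmod m$.
Put $q_r(t)=\ee(a/m+t/m^2)$ and
\[\tH_r(\kk;t)=\Big(\frac{-2\pi i}{m(1-q_r(t))}\Big)^{\wt(\kk)}H_{m-1}(\kk;q_r(t)).\]
Both $\tH_r$ and $\xi_x$ have period $1$ in the subscript.

\begin{theorem}\label{thm:main}
For every index $\kk$ and every cut $x$, the limit $\xi_x(\kk;t)$ exists and is holomorphic on $\Omega$.
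Let $K\subset\Omega$ be compact.
There is a constant $C=C(\kk,K)$ such that
\begin{align}
|\tH_r(\kk;t)-\xi_x(\kk;t)|&\le C\Big(\frac1m+|r-x|+\frac1{N(r,x)^3}\Big),\label{eq:main}\\
|\xi_{x'}(\kk;t)-\xi_x(\kk;t)|&\le C\Big(|x'-x|+\frac1{N(x,x')^3}\Big)\label{eq:modulus}
\end{align}
for all fractions $r=b/m$, all cuts $x,x'$ and all $t\in K$.
The Taylor series of $\xi_{0^+}(\kk;t)$ at $t=0$ is $\widehat\xi(\kk)$.
\end{theorem}

This theorem and the following formulas are proved in Appendix \ref{app:main}.

\begin{proposition}\label{prop:examples}
For non-zero integers $j$ and $u$, put
\[\beta_x(j)=\fr j-\frac12,\qquad\sigma_x(u)=\sum_{j\ne0}\beta_x(j)\Big(\frac{\one_{j\ne-u}}{j+u}-\frac1j\Big).\]
Then $\xi_x(1;0)=-\pi i$, $\im\xi_x(4,1;0)=-\pi\zeta(4)$, and
\[\xi_x(2,1;0)=-6\sum_{j\ge1}\frac{\beta_x(j)}{j^3}-\frac{\pi^3i}6,\qquad
\im\xi_x(3,1,1;0)=\frac\pi2\zeta(4)-\pi\sum_{u\ne0}\frac{\beta_x(u)\sigma_x(u)}{u^3}.\]
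\end{proposition}

\begin{remark}
None of the terms in \eqref{eq:main} or \eqref{eq:modulus} can be replaced by one of smaller order.
For $r=b/m$ and irrational $0<x<1$ we have
\begin{gather*}
\tH_r(1;0)-\xi_{r^+}(1;0)=\frac{\pi i}m,\qquad\xi_{0^+}(2,1;0)-\xi_x(2,1;0)\ge6x,\\
\xi_{r^+}(2,1;0)-\xi_{r^-}(2,1;0)=\frac{6\zeta(3)}{m^3}.
\end{gather*}
These isolate the three terms, because $N(0^+,x)>1/x$ and because \eqref{eq:modulus} is a limiting case of \eqref{eq:main}.
Nor can $\Omega$ be enlarged.
For $0<b<m$, the function $\tH_r(2;t)$ has poles at $-m/b$ and $m/(m-b)$, and these points are dense in $\C\setminus\Omega$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} also covers the other sums in \cite[Theorem 4.4]{TT}.
The star sum, with $n_1\ge\cdots\ge n_d$, is the sum of the $H_{m-1}(\bl;q)$ over all $\bl$ obtained by merging adjacent entries of $\kk$, plus fixed multiples of $(1-q)^{\wt(\kk)-\wt(\bl)}H_{m-1}(\bl;q)$ with $\wt(\bl)<\wt(\kk)$.
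After normalization the latter terms are $O(1/m)$.
For the conjugate model, with numerators $q^{n_s}$, the normalized sum is exactly $\overline{\tH_r(\kk;\bar t)}$, and likewise for its star version.
\end{remark}

\begin{remark}
The closest result that we know is due to Bettin and Drappeau \cite{BD}.
For scalar quantum modular forms of positive weight, including generalized cotangent sums, they show that the normalized value at $a/m$ is governed by a limit function of $b/m$, and they derive limiting distributions.
The choice of this variable, and the iteration of a reciprocity law along continued fractions, follow their work.
Their reciprocity law is additive and scalar, whereas ours couples indices of different weights.
\end{remark}

\subsection{Application}
Theorem \ref{thm:main} accounts for all limits of the normalized sums.

\begin{corollary}\label{cor:all}
\begin{enumerate}
\item[(i)] Let $r_\nu\in(0,1)$ be fractions whose denominators tend to infinity.
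Then $\tH_{r_\nu}(\kk;0)$ converges for every $\kk$ if and only if $r_\nu$ converges to a cut.
\item[(ii)] For $t\in\Omega$, the function $x\mapsto\xi_x(\kk;t)$ has bounded variation on $(0,1)$.
As $m\to\infty$, the numbers $\tH_{b/m}(\kk;t)$ with $b\in(\Z/m\Z)^\times$ become distributed according to the image of Lebesgue measure under this function.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Sufficiency follows from \eqref{eq:main}.
For necessity, passing to subsequences, we need only show that the numbers $\xi_x(k,l;0)=\sum_{j\succ j'}j^{-k}j'^{-l}$ with $k,l\ge2$ determine the cut $0<x<1$.
A bounded sequence $(c_j)_{j\ne0}$ is determined by the sums $\sum_jc_jj^{-k}$ with $k\ge2$, since these are the Taylor coefficients of the meromorphic function $\sum_jc_j/(j(j-z))$.
Applying this twice, we recover the order $\succ$.
For $j\ge1$ and $y\to x$, we have $j\succ j+1$ exactly when eventually $\lfloor(j+1)y\rfloor>\lfloor jy\rfloor$.
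Hence the order determines all $\lim\lfloor jy\rfloor$, and with them $x$.

(ii) By \eqref{eq:modulus} the variation is at most $C(1+\sum_{0<b/c<1}c^{-3})<\infty$.
Moreover $\tH_r=\xi_{r^+}+O(1/m)$.
A continuous function of a function of bounded variation is Riemann integrable, so the equidistribution of the fractions $b/m$ gives the claim.
\end{proof}

Every fixed conjugate of $e^{2\pi i/m}$ also leads to the $\hS$-MZV.
The proof, with an explicit formula for the limit, is in \S\ref{subsec:last}.

\begin{theorem}\label{thm:fixed}
Fix $c\ge1$, and let $m\to\infty$ in a residue class modulo $c$ which is prime to $c$.
Then $H_{m-1}(\kk;Q_{m,c}(t))$ converges uniformly near $t=0$, with error $O(1/m)$.
The Taylor series of the limit has coefficients in $\cZ[\pi i,\ee(1/c)]$ and is congruent to $\widehat\xi(\kk)$ modulo $\pi i$.
\end{theorem}

\section{Relations among $\cQ_n$-MZVs and their limits}\label{sec:relations}

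We now determine how much information the new limits retain.

\subsection{The maps $\phi_x$}
For $k\in\Z$ and $n\ge1$, let $\cZ_k^{\mathcal O_n}\subset\cQ_n$ be the $\Q$-span of the elements
\begin{equation}\label{eq:generators}
[\pp]^l(1-q)^g\big(\pp(1-q)\big)^j\zeta_{\cQ_n}(\kk)\qquad(g,j,l\ge0,\quad g+j+\wt(\kk)-l=k).
\end{equation}
For $n=1,2$ these are the spaces studied in \cite[\S6]{TT}.
For $w=(w_p)_p\in\cZ_k^{\mathcal O_n}$ and a cut $x$, put
\[\phi_x(w)=\lim_{r=b/p\to x}\varpi^k\,w_p(q_r(t))\in\C[t]/(t^n),\qquad\varpi=\frac{-2\pi i}{p(1-q_r(t))}.\]
The substitution is well defined since $[p]$ vanishes at $q_r(0)$, and every cut is a limit of fractions with prime denominators.
For the element \eqref{eq:generators}, the expression under the limit is
\begin{equation}\label{eq:normalized}
(-2\pi i)^{g+j}\,\tau^l\,p^{-g}\,\tH_r(\kk;t),\qquad\tau=\frac p{2\pi i}\big(\ee(t/p)-1\big).
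\end{equation}
By Theorem \ref{thm:main} the limit exists.
It is $(-2\pi i)^jt^l\xi_x(\kk;t)$ if $g=0$, and zero otherwise.

The next two theorems are proved in Appendix \ref{app:kernel}.

\begin{theorem}\label{thm:zero-one}
Let $f(x)$ be a finite $\C$-linear combination of Taylor coefficients at $t=0$ of the functions $\xi_x(\kk;t)$.
If $f$ vanishes on a set of irrational numbers of positive measure, then it vanishes at every cut.
\end{theorem}

The empty index is allowed here.
Hence, for $t=0$, the distribution in Corollary \ref{cor:all} is either a point mass or has no atoms.

\begin{theorem}\label{thm:kernel}
For almost every real $x$, the kernel of $\phi_x$ on $\cZ_k^{\mathcal O_n}$ equals $(1-q)\cZ_{k-1}^{\mathcal O_n}$ for all $k$ and $n$.
\end{theorem}

\begin{corollary}
Let $x$ be as in Theorem \ref{thm:kernel}.
If rational numbers $c_{l,j,\kk}$ satisfy
\[\sum_{l,j\ge0}\ \sum_{\wt(\kk)=k+l-j}c_{l,j,\kk}\,t^l(-2\pi i)^j\xi_x(\kk;t)=0\quad\text{in }\C[[t]],\]
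then
\[\sum_{l\ge0}\pp^l\sum_{\wt(\kk)=k+l}c_{l,0,\kk}\,\zeta_{\hA}(\kk)=0\quad\text{and}\quad\sum_{l\ge0}t^l\sum_{\wt(\kk)=k+l}c_{l,0,\kk}\,\zeta_{\hS}(\kk)=0.\]
\end{corollary}

\begin{proof}
For each $n$, the corresponding combination of the elements \eqref{eq:generators} with $g=0$ lies in $(1-q)\cZ_{k-1}^{\mathcal O_n}$.
Put $q=1$ to get the first relation.
Apply $\phi_{0^+}$ and reduce modulo $\pi i$ to get the second.
\end{proof}

\subsection{An example in weight 5}
Take $n=1$, omit it from the notation, and put $V_k=(1-q)\cZ^{\mathcal O}_{k-1}+\pp(1-q)\cZ^{\mathcal O}_{k-1}$.
It is shown in \cite[\S6.1 and Remark 6.1]{TT} that $\cZ_k^{\mathcal O}=V_k$ for $k=1,2,4$, and that $\cZ_3^{\mathcal O}=V_3+\Q\zeta_{\cQ}(2,1)$.
The following statement is expected there on numerical grounds.

\begin{proposition}
The element $w=\zeta_{\cQ}(4,1)-2\zeta_{\cQ}(3,1,1)$ does not lie in $V_5$.
\end{proposition}

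\begin{proof}
Otherwise $\phi_x(w)=\alpha\pi^2\xi_x(2,1;0)+\alpha'\pi^5i$ with rational $\alpha,\alpha'$ independent of $x$, so $\im\phi_x(w)$ is constant.
By Proposition \ref{prop:examples}, $\sum_{u\ne0}\beta_x(u)\sigma_x(u)u^{-3}$ is then constant too.
Its summand is even in $u$.
For $x=0^+$ and $u>0$ we have $\beta_x(u)=-1/2$ and $\sigma_x(u)=\frac1{2u}+\sum_{0<j<u}\frac1j$, so the sum is negative.
For $x=(1/2)^+$, the function $\beta_x$ vanishes at odd integers, $\beta_x(2u)=\beta_{0^+}(u)$ and $\sigma_x(2u)=\sigma_{0^+}(u)/2$.
Thus the sum is divided by $16$, a contradiction.
\end{proof}

On the other hand, $\phi_{0^+}(w)\in\pi i\cZ[\pi i]_4=\phi_{0^+}(V_5)$ by \cite[\S6.1]{TT}.
So the kernel of $\phi_{0^+}$ in weight $5$ is strictly larger than $(1-q)\cZ_4^{\mathcal O}$.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We first prove convergence without a rate, and then obtain the rate from a reciprocity law.
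Throughout, $t$ lies in a compact set $K\subset\Omega$.
Implied constants may depend on $K$ and on the weight, but never on a fraction or a cut.

\subsection{Convergence}\label{subsec:convergence}
Put
\[\Psi_1(z)=\pi\cot\pi z-\pi i=\frac{-2\pi i}{1-\ee(z)},\qquad\Psi_k(z)=\sum_{n\in\Z}\frac1{(z+n)^k}\quad(k\ge2).\]
A $1$-periodic entire function of polynomial growth is constant.
This gives the following lemma.

\begin{lemma}\label{lem:Liouville}
Let $f$ be meromorphic and $1$-periodic, with poles only in $\Z$.
Suppose that $f$ grows at most polynomially as $\im z\to\infty$ and tends to $0$ as $\im z\to-\infty$.
If $\sum c_kz^{-k}$ is its polar part at $0$, then $f=\sum c_k\Psi_k$.
\end{lemma}

For $r=b/m$ and $ab\equiv1\bmod m$, set
\[F_r(\kk;t)=m^{-\wt(\kk)}\sum_{m>n_1>\cdots>n_d>0}\ \prod_{s=1}^d\Psi_{k_s}\Big(n_s\Big(\frac am+\frac t{m^2}\Big)\Big).\]
Lemma \ref{lem:Liouville}, applied to $(-2\pi i)^k\ee((k-1)z)/(1-\ee(z))^k$, gives
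\begin{equation}\label{eq:HF}
\tH_r(\kk;t)=F_r(\kk;t)+\sum_{\wt(\bl)<\wt(\kk)}\alpha_{\kk,\bl}\,m^{\wt(\bl)-\wt(\kk)}F_r(\bl;t)
\end{equation}
with constants $\alpha_{\kk,\bl}$.
By triangularity, a formula of the same shape holds with $\tH$ and $F$ exchanged.

\begin{proposition}\label{prop:convergence}
The limit in Definition \ref{def:xi} exists.
The functions $F_r(\kk;t)$ and $\xi_x(\kk;t)$ are holomorphic on $\Omega$, and are bounded on $K$ uniformly in $r$ and $x$.
If fractions $r$, or cuts $x'$, converge to $x$, then $F_r(\kk;t)$, or $\xi_{x'}(\kk;t)$, converges to $\xi_x(\kk;t)$ uniformly on $K$.
\end{proposition}

\begin{proof}
The finite sum in Definition \ref{def:xi} has the form
\[S=\sum_{\substack{j_1\succ\cdots\succ j_d\\j_s\in J}}\psi_{k_1}(j_1)\cdots\psi_{k_d}(j_d),\]
with $J=\{j:0<|j|\le M\}$.
The substitution $j\equiv an\bmod m$ puts $F_r(\kk;t)$ in the same form.
There $J=\{j\ne0:-m/2<j\le m/2\}$ is ordered by $\fr j=\{jr\}$, and $\psi_k(j)=m^{-k}\Psi_k((j+t\fr j)/m)$.
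We treat the two cases together.

For $t\in K$, $j\in\Z\setminus\{0\}$ and $0\le\theta\le1$ we have $|j+t\theta|\gg|j|$.
Hence every factor of $S$ is holomorphic on $\Omega$, and we may assume that $m$ is large.
Let $f(j)$ be the value of $\psi_1(j)$ at $t=0$.
For arguments in $J$ we have
\[\psi_k(j)\ll|j|^{-k},\qquad\psi_1(j)-f(j)\ll j^{-2},\qquad f(j+1)-f(j)\ll j^{-2}.\]
Moreover $\sum_{j\in J}f(j)$ is $-\pi i$ in the first case and $-\pi i(1-1/m)$ in the second.

Adjoin to $J$ a largest element $\top$ and a smallest element $\bot$.
Both count as the integer $0$, but $\fr\top=1$ and $\fr\bot=0$.
For $u\succ v$ in the enlarged set, put
\[P_\nu(u,v)=\sum_{u\succ j\succ v}\psi_1(j)^\nu,\qquad D(j)=\one_{u\succ j\succ v}-\fr u+\fr v.\]
For $\nu\ge2$ we have $P_\nu\ll1$.
For $\nu=1$ we use Hecke's telescoping argument \cite{Hec}.
The identity $\fr{j-u}=\fr j-\fr u+\one_{u\succ j}$ holds for $j\in J\setminus\{u\}$, so
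\begin{equation}\label{eq:Hecke}
D(j)=\fr{j-u}-\fr{j-v}\qquad(j\in J\setminus\{u,v\}).
\end{equation}
Thus the sum of $D$ over any set of consecutive integers in $J$ is $O(\Lambda)$, where $\Lambda=2+|u|+|v|$.
Partial summation gives $\sum_{|j|>Y}D(j)f(j)\ll\Lambda/Y$.
Now write
\begin{equation}\label{eq:P1}
P_1(u,v)=(\fr u-\fr v)\sum_{j\in J}f(j)+\sum_{j\in J}D(j)f(j)+\sum_{u\succ j\succ v}(\psi_1(j)-f(j)).
\end{equation}
Taking $Y=\Lambda$, we get $P_1(u,v)\ll\log\Lambda$.

Let $M\to\infty$ in the first case and $r\to x$ in the second.
For fixed integers the order is eventually the one defined by $x$, and $\psi_k(j)\to(j+t\fr j_x)^{-k}$.
The tail estimates above are uniform.
Hence, for fixed $u$ and $v$, each $P_\nu(u,v)$ converges, and its limit is the same in the two cases.

Write $\kk=(\{1\}^{e_0},l_1,\{1\}^{e_1},\ldots,l_g,\{1\}^{e_g})$, where all $l_s\ge2$ and $\{1\}^e$ is a string of $e$ ones.
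With $u_0=\top$ and $u_{g+1}=\bot$,
\begin{equation}\label{eq:blocks}
S=\sum_{\substack{u_1\succ\cdots\succ u_g\\u_s\in J}}\ \prod_{s=1}^g\psi_{l_s}(u_s)\prod_{s=0}^gE_{e_s}(u_s,u_{s+1}),
\end{equation}
where $E_e(u,v)$ is the $e$-th elementary symmetric function of the $\psi_1(j)$ with $u\succ j\succ v$.
It is a fixed polynomial in the $P_\nu(u,v)$.
So the summand is $O(\prod_{s=1}^gu_s^{-2}\log^d(2+|u_s|))$.
This proves boundedness.
By dominated convergence, $S$ has the same limit in both cases, and Vitali's theorem gives holomorphy and uniformity on $K$.
The assertion for $x'\to x$ follows by approximating each $x'$ by fractions.
\end{proof}

\subsection{Reciprocity law}
Fix $W\ge1$.
Let $\fA$ be the quotient of $\C\langle y_1,y_2,\ldots\rangle$ by the words of weight greater than $W$, where $y_k$ has weight $k$.
Write $y_{\kk}=y_{k_1}\cdots y_{k_d}$, and let $\delta_\lambda$ be the algebra endomorphism $y_k\mapsto\lambda^ky_k$.
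An element with constant term $1$ is invertible, and its inverse is a fixed polynomial in it.
Put
\[A(z)=1+\sum_ky_k\Psi_k(z),\qquad\Pi_m(z)=A((m-1)z)\cdots A(2z)A(z),\]
with $\Pi_1=1$.
Our generating series are
\[F_r(t)=\sum_{\kk}F_r(\kk;t)y_{\kk}=\delta_{1/m}\Pi_m\Big(\frac am+\frac t{m^2}\Big),\qquad\Xi_x(t)=\sum_{\kk}\xi_x(\kk;t)y_{\kk}.\]
For small $\varepsilon>0$ let $\Sigma=\{h:0<|h|<1+\varepsilon,\ |\arg h|<\varepsilon\}$.

\begin{theorem}\label{thm:reciprocity}
For $h\in\Sigma$ there are an $\fA$-valued meromorphic function $L_h(z)$ with constant term $1$, and an algebra automorphism $\rho_h$ of $\fA$ with $\rho_h(y_k)=y_k+(\text{higher weight})$, having the following properties.
\begin{enumerate}
\item[(i)] Let $K'\subset\Omega$ be compact and let $\varepsilon$ be small in terms of $K'$.
Then $\rho_h$ and $L_h(z)$ are holomorphic for $h\in\Sigma$ and $z$ near $K'$, and each of their partial derivatives, of order $\ge0$, is bounded on $\Sigma\times K'$.
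\item[(ii)] Let $m,c\ge1$ be integers with $m-c/h\in K'$.
If none of the factors of $\Pi_m(h)$ and $\Pi_c(-1/h)$ is evaluated at a pole, then
\begin{equation}\label{eq:reciprocity}
\delta_h\Pi_m(h)=L_h(m-c/h)\,\rho_h\big(\Pi_c(-1/h)\big).
\end{equation}
\end{enumerate}
\end{theorem}

As $\Sigma$ is convex, (i) shows that $L_h$, $\rho_h$ and all their derivatives extend continuously to $h=0$.

\begin{remark}
The passage from a product of length $m$ to one of length $c$ is the monodromization method of Buslaev and Fedotov \cite{BF}, which Fedotov and Sandomirskiy \cite{FS} applied to the Maryland model.
What we need in addition is smoothness up to $h=0$.
The formula $\widetilde A=\rho_h(A)$ below deforms Bouillot's reduction of multitangent functions \cite{Bou}, which Hirose \cite{Hir} connected with symmetric MZVs.
Contour integrals also define the deformed MZVs of \cite{Tak}.
\end{remark}

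Put $\eta=(\cos\varepsilon)/(1+\varepsilon)$, so that $\re(1/h)>\eta$ on $\Sigma$.
We assume $3/4<\eta<1$.
Call a function \emph{tame} on an open vertical strip if it is holomorphic for $h\in\Sigma$ and $z$ in the strip, and each of its $h$-derivatives of order $\ge0$ is bounded by a polynomial in $|z|$ on every closed substrip, uniformly in $h$.
Sums and products of tame functions are tame.

\begin{lemma}\label{lem:sum}
If $f$ is tame on $0<\re z<\eta$, then there is a tame function $g$ on $0<\re z<1+\eta$ such that $g(z+1)-g(z)=f(z)$ and $g(1)=0$.
If, for a fixed $h$, $f$ decays exponentially as $\im z\to-\infty$, then $g$ has a limit as $\im z\to-\infty$, uniformly on closed substrips.
\end{lemma}

\begin{proof}
For $0<v<\eta$ and $v<\re z<v+1$, put
\[g(z)=\frac1{2i}\int_{v-i\infty}^{v+i\infty}f(w)\big(\cot\pi(w-z)-\cot\pi w\big)\,dw.\]
On closed substrips the kernel is $O(\min(1,e^{2\pi(|\im z|-|\im w|)}))$, so $g$ is tame.
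By Cauchy's theorem the definitions for different $v$ agree where they overlap.
Clearly $g(1)=0$.
For $0<\re z<\eta$, the values $g(z+1)$ and $g(z)$ are integrals of one function along lines to the right and to the left of $z$.
The residue at $w=z$ gives $g(z+1)-g(z)=f(z)$.

For $\im z\le0$ the kernel is $O(\min(1,e^{-2\pi\im w}))$, and it tends to $-i-\cot\pi w$ as $\im z\to-\infty$.
Dominated convergence gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reciprocity}]
Let
\[A_h(z)=\delta_hA(hz)=1+\sum_ky_kz^{-k}\varphi_k(hz),\qquad\varphi_k(w)=w^k\Psi_k(w).\]
This function has period $1/h$ and poles only in $\Z/h$.
Its polar part at $0$ is $\sum y_kz^{-k}$.
Each derivative of $\varphi_k$ has polynomial growth away from any fixed neighbourhood of $\Z\setminus\{0\}$ of constant radius.
For $n\in\Z\setminus\{0\}$ and $|\re z|<\eta$,
\[|hz-n|\ge|h|\big(\re(1/h)-|\re z|\big)\ge(1-|\re z|/\eta)\cos\varepsilon.\]
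So $\varphi_k(hz)$ is tame on $|\re z|<\eta$, and $A_h$ is tame on $0<\re z<\eta$.

\emph{Construction.}
Applying Lemma \ref{lem:sum} weight by weight to $f=(A_h-1)G$, we obtain a tame function $G=G_h$ on $0<\re z<1+\eta$ with constant term $1$ such that
\[G(z+1)=A_h(z)G(z),\qquad G(1)=1.\]
The construction does not depend on $\varepsilon$.

Fix $h$.
The equation continues $G$ meromorphically to $\C$, with no pole in $0<\re z<1+\re(1/h)$.
In any vertical strip, $A_h$ is bounded as $\im z\to\infty$, and $A_h-1$ decays exponentially as $\im z\to-\infty$.
Hence $G$ grows at most polynomially as $\im z\to\infty$.
By Lemma \ref{lem:sum}, it has a limit as $\im z\to-\infty$, which is the same in all strips.
Put
\[L_h(z)=G(z+1/h),\qquad\widetilde A(z)=G(z)^{-1}L_h(z).\]
Then $L_h(z+1)=A_h(z)L_h(z)$, so $\widetilde A$ has period $1$.
Also
\begin{equation}\label{eq:Atilde}
\widetilde A(z)=G(z+1)^{-1}A_h(z)L_h(z),
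\end{equation}
and the two outer factors are holomorphic on $|\re z|<\eta$.
Thus Lemma \ref{lem:Liouville} applies to $\widetilde A-1$.
Define $\rho_h(y_k)$ to be the coefficient of $z^{-k}$ in \eqref{eq:Atilde}.
The outer factors have constant term $1$ in $\fA$, and $G(1)=1$, so
\begin{equation}\label{eq:rho}
\rho_h(y_k)=y_kL_h(0)+(\text{terms of weight}\ge k+2).
\end{equation}
Therefore $\rho_h$ is an automorphism of the required form, and $\widetilde A=\rho_h(A)$.

\emph{Proof of (ii).}
Iterate the equations for the shifts by $1$ and by $1/h$, and use the periodicity of $\widetilde A$:
\begin{align*}
G(z+m)&=A_h(z+m-1)\cdots A_h(z+1)\,G(z+1)\\
&=L_h(z+m-c/h)\,\widetilde A(z-(c-1)/h)\cdots\widetilde A(z-1/h).
\end{align*}
Put $z=0$.
Part (i), proved next, shows that $L_h$ has no pole at $m-c/h$.

\emph{Proof of (i).}
On the circle $|z|=1/2$, the function $G(z)=A_h(z)^{-1}G(z+1)$ has bounded $h$-derivatives.
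Since $G\widetilde A=L_h$ is holomorphic inside the circle, $\widetilde A$ and $-(G-1)\widetilde A$ have the same polar part.
In each weight, the latter involves only components of $\widetilde A$ of lower weight.
By Cauchy's formula and induction, $\rho_h$ is holomorphic with bounded derivatives.

It follows from \eqref{eq:Atilde} that $z^WL_h(z)$ is tame on $|\re z|<\eta$.
By Cauchy's formula on the same circle, so is $L_h$.
Choose $0<\mu<1/4$ such that a bounded neighbourhood of $K'$ lies in $\{|\re z|<1-\mu\}\cup\{|\im z|>\mu\}$.
Take $\varepsilon$ so small that $\eta>1-\mu$; this settles the first set.
For bounded $z$ in the second set and small $\varepsilon$, $\arg(hz)$ stays away from $\pi\Z$, so $hz$ stays away from $\Z\setminus\{0\}$.
Thus $A_h(z)^{\pm1}$ has bounded $h$-derivatives there.
A bounded number of applications of $L_h(z+1)=A_h(z)L_h(z)$ reduces the second set to the first.
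Derivatives in $z$ are bounded by Cauchy's estimate.
\end{proof}

\subsection{Neighbouring fractions}
Write $\rho_h=\sum_{j\ge0}\rho_h^{(j)}$, where $\rho_h^{(j)}$ raises the weight by $j$.
For $u,\lambda\in[0,1]$ and a holomorphic function $f:\Omega\to\fA$, put $\kappa=1+u\lambda^2t$ and
\begin{equation}\label{eq:R}
(R(u,\lambda)f)(t)=\delta_{\lambda/\kappa}\big(L_{u\kappa}(\lambda t/\kappa)\big)\sum_{j\ge0}(\lambda/\kappa)^j\rho^{(j)}_{u\kappa}\big(\delta_{1/\kappa}f(t/\kappa)\big).
\end{equation}
Since $\Omega$ is star-shaped, this is defined for $t\in K$ whenever $u\lambda^2|t|\le\varepsilon_K$, for a suitable $\varepsilon_K>0$.
If $f=F_r$, all its derivatives in $(u,\lambda)$ are bounded there uniformly in $r$, by Theorem \ref{thm:reciprocity}(i) and Proposition \ref{prop:convergence}.
Note that $R(u,0)$ is the identity, and that $R(0,\lambda)$ acts on the value $f(t)$ by a matrix.

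Call $r'=b'/m$ a \emph{right neighbour} of $r=b/c$ if $b'c-bm=1$ and $m\ge c$.
Then $c$ is inverse to $b'$ modulo $m$, and $-m$ is inverse to $b$ modulo $c$.
For $u=c/m$, $\lambda=1/c$ and $h=u\kappa$ we have
\[h=\frac cm+\frac t{m^2},\qquad m-\frac ch=\frac{\lambda t}\kappa,\qquad-\frac1h=-\frac mc+\frac{t/\kappa}{c^2},\qquad\frac{\lambda h}\kappa=\frac1m.\]
So applying $\delta_{\lambda/\kappa}$ to \eqref{eq:reciprocity} gives
\begin{equation}\label{eq:step}
F_{r'}=R(c/m,1/c)F_r.
\end{equation}
As $m\to\infty$, the right neighbours converge to $r^+$.
We obtain the exact formula
\begin{equation}\label{eq:exact}
\Xi_{r^+}=R(0,1/c)F_r,\quad\text{that is,}\quad\delta_c\Xi_{r^+}(t)=L_0(t/c)\,\rho_0\big(\delta_cF_r(t)\big).
\end{equation}

Let $(\iota f)(t)=\delta_{-1}\overline{f(-\bar t)}$.
From $\overline{\Psi_k(z)}=(-1)^k\Psi_k(-\bar z)$ we get $F_{-r}=\iota F_r$.
Hence \eqref{eq:step} and the first formula of \eqref{eq:exact} hold for left neighbours ($b'c-bm=-1$, $m\ge c$) and for $r^-$, with $R$ replaced by the $\C$-linear operator $R^-=\iota R\iota$.

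\begin{lemma}\label{lem:first-order}
There is a linear map $\mathcal D$ of $\fA$, independent of $u$, such that $\partial_\lambda R(u,0)=(1-u)\mathcal D$.
\end{lemma}

\begin{proof}
Let $\chi(u)$ be the coefficient of $y_1$ in $L_u(0)$, and let $\partial$ be the derivation with $\partial y_k=y_ky_1$.
By \eqref{eq:rho}, $\rho_u^{(1)}=\chi(u)\partial$.
Hence $\partial_\lambda R(u,0)f=\chi(u)(y_1f+\partial f)$.
For a fraction $h=c/m\le1$, the coefficient of $y_1$ in \eqref{eq:reciprocity} reads $-\pi ih(m-1)=\chi(h)-\pi i(c-1)$.
By continuity, $\chi(u)=-\pi i(1-u)$ on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:MZV}
The Taylor series of $L_0(t)=\Xi_{0^+}(t)$ is $\sum\widehat\xi(\kk)y_{\kk}$.
In the basis $y_{\kk}$, the matrix of $\rho_0^{(j)}$ has entries in $\cZ[\pi i]_j$.
\end{lemma}

\begin{proof}
The equality $L_0=\Xi_{0^+}$ is \eqref{eq:exact} for $r=0$.
For fixed $c$ and $q=\ee(c/m+t'/m^2)$ we have $[m]_q=t'/c+O(1/m)$, uniformly for $|t'|\le1/2$.
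By Rouch\'e's theorem, uniformly near $t=0$,
\begin{equation}\label{eq:branch}
Q_{m,c}(t)=\ee\Big(\frac cm+\frac{ct+O(1/m)}{m^2}\Big),\qquad\frac{m(1-Q_{m,c}(t))}{-2\pi i}=c+O(1/m).
\end{equation}
Take $c=1$.
By \eqref{eq:HF} and Proposition \ref{prop:convergence}, $H_{m-1}(\kk;Q_{m,1}(t))\to\xi_{0^+}(\kk;t)$ uniformly near $0$.
Theorem \ref{thm:TT} identifies the Taylor series of the limit.

By tameness, $G_h$ has a limit $G_0$ as $h\to0$.
It has polynomial growth, and $G_0(z+1)=A_0(z)G_0(z)$ with $A_0(z)=1+\sum y_kz^{-k}$.
For $\re z\ge-3/4$ put
\[U_n(z)=\big(A_0(n)\cdots A_0(1)\big)^{-1}A_0(z+n)\cdots A_0(z+1).\]
Since $A_0(z+n)-A_0(n)\ll|z|n^{-2}$, we have $U_n-U_{n-1}\ll|z|n^{-2}\log^W(2n)$.
So $U=\lim U_n$ exists and is $O(1+|z|)$.
It satisfies $U(0)=1$ and $U(z-1)=U(z)A_0(z)$.
Thus $U(z)G_0(z+1)$ extends from $|\re z|\le3/4$ to a $1$-periodic entire function of polynomial growth, and so equals $1$.

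The coefficient of $z^\nu y_{\kk}$ in $U_n$ is a polynomial over $\Z$ in the sums $H_n(\bl;1)$, independent of $n$ and homogeneous of weight $\nu+\wt(\kk)$.
By \eqref{eq:IKZ}, it is a polynomial in $\log n+\gamma$ up to $o(1)$.
It converges, so that polynomial is constant and the limit lies in $\cZ_{\nu+\wt(\kk)}$.
Finally, $\rho_0(y_k)$ is the coefficient of $z^{-k}$ in $UA_0L_0$, by \eqref{eq:Atilde}.
This gives the second assertion.
\end{proof}

\subsection{Proof of \eqref{eq:main} and \eqref{eq:modulus}}

\begin{proposition}\label{prop:local}
Let $r=b/c$, and let $r'$ be a right neighbour of $r$.
Uniformly on $K$,
\[\Xi_{r^\pm}-F_r\ll c^{-1},\qquad\Xi_{r^+}-\Xi_{r^-}\ll c^{-3},\qquad\Xi_{(r')^+}-\Xi_{r^+}\ll r'-r.\]
\end{proposition}

\begin{proof}
The first estimate follows from \eqref{eq:exact}, since $R(0,0)$ is the identity.

By Lemma \ref{lem:MZV}, the coefficient of $\lambda^j$ in $R(0,\lambda)$ is $\sum_\nu t^\nu B_{j,\nu}$, where $B_{j,\nu}$ raises the weight by $j-\nu$ and has entries in $\cZ[\pi i]_j$.
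Conjugation by $\iota$ replaces $B_{j,\nu}$ by $(-1)^j\overline{B_{j,\nu}}$.
For $j\le2$ this changes nothing, because $\cZ[\pi i]_j=\Q\cdot(\pi i)^j$.
Hence $R(0,\lambda)-R^-(0,\lambda)\ll\lambda^3$, which gives the second estimate.

For the third, let $m$ be the denominator of $r'$, so that $r'-r=1/(cm)$.
By boundedness we may assume that $1/(cm)$ is small in terms of $K$.
On the rectangle $0\le u\le c/m$, $0\le\lambda\le1/c$, consider
\[\Delta(u,\lambda)=\big(R(0,u\lambda)R(u,\lambda)F_r\big)(t)-\big(R(0,\lambda)F_r\big)(t).\]
We have $\Delta(0,\lambda)=\Delta(u,0)=0$.
Lemma \ref{lem:first-order} gives
\[\partial_\lambda\Delta(u,0)=\big(u+(1-u)-1\big)\mathcal DF_r(t)=0.\]
As $\partial_u\partial_\lambda^2\Delta$ is bounded, $\Delta\ll u\lambda^2$.
By \eqref{eq:step} and \eqref{eq:exact}, $\Xi_{(r')^+}-\Xi_{r^+}=\Delta(c/m,1/c)\ll1/(cm)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
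In view of Proposition \ref{prop:convergence} and Lemma \ref{lem:MZV}, only the two inequalities remain.
Let $x<x'$ be cuts, and let $r_0$ be a fraction between them with denominator $N(x,x')$.
As long as $x'\ne r_s^+$, let $r_{s+1}$ be the smallest of the fractions of least denominator between $r_s$ and $x'$.
The denominators do not decrease, and $r_s,r_{s+1}$ are consecutive in a Farey sequence.
So $r_{s+1}$ is a right neighbour of $r_s$.
Either the process ends with $x'=r_s^+$, or the denominators tend to infinity and $r_s^+$ converges to $x'$.
Summing the third estimate of Proposition \ref{prop:local}, and using Proposition \ref{prop:convergence}, we get
\[\Xi_{x'}-\Xi_{r_0^+}\ll|x'-r_0|.\]
By the symmetry $\iota$, also $\Xi_x-\Xi_{r_0^-}\ll|r_0-x|$.
Together with the second estimate this proves \eqref{eq:modulus}.

For $r=b/m$, the first estimate and \eqref{eq:HF} give $\tH_r(\kk;t)=\xi_{r^\pm}(\kk;t)+O(1/m)$.
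Choose the sign for which $r^\pm$ and $x$ lie on the same side of $r$.
Then $N(r^\pm,x)=N(r,x)$, and \eqref{eq:main} follows from \eqref{eq:modulus}.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:examples} and Theorem \ref{thm:fixed}}\label{subsec:last}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
The value of $\xi_x(1;0)$ is immediate from the definition.
Put $t=0$ and $\beta_x(0)=0$.
Then $\beta_x$ is odd and $\sigma_x$ is even.
For $v=\bot$, \eqref{eq:Hecke} and the value $D(u)=-\fr u$ give $D(j)=\beta_x(j-u)-\beta_x(j)-\frac12\one_{j=u}$.
So, by \eqref{eq:P1}, the limit of $P_1(u,\bot)$ is
\[P(u)=\sigma_x(u)-\frac1{2u}-\pi i\Big(\beta_x(u)+\frac12\Big).\]
The limit of $P_2(u,\bot)$ is real.
Hence \eqref{eq:blocks} gives
\[\xi_x(k,1;0)=\sum_{u\ne0}\frac{P(u)}{u^k}\quad(k\ge2),\qquad\im\xi_x(3,1,1;0)=\sum_{u\ne0}\frac{\im P(u)^2}{2u^3}.\]
Discarding the terms that are odd in $u$, we obtain the stated imaginary parts, and $\re\xi_x(2,1;0)=\sum_{u\ne0}\sigma_x(u)u^{-2}$.
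This double series converges absolutely.
Partial fractions give
\[\sum_{u\ne0}\frac1{u^2}\Big(\frac{\one_{u\ne-j}}{j+u}-\frac1j\Big)=-\frac3{j^3},\]
and the formula for $\xi_x(2,1;0)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Fix $b$ with $bm\equiv-1\bmod c$, and put $b'=(1+bm)/c$.
For $m\ge c$, the fraction $r'=b'/m$ is a right neighbour of $r=b/c$, and $N(r',r^+)>m$.
By \eqref{eq:branch}, \eqref{eq:main} and \eqref{eq:exact},
\[\sum_{\kk}H_{m-1}(\kk;Q_{m,c}(t))\,y_{\kk}=L_0(t)\,\rho_0\Big(\Pi_c\Big(\frac{t-m}c\Big)\Big)+O(1/m).\]
The main term depends on $m$ only modulo $c$.
For $0<n<c$, the Taylor coefficients of $\Psi_k(n(t-m)/c)$ lie in $\pi i\,\Q[\pi i,\ee(1/c)]$.
The theorem now follows from Lemma \ref{lem:MZV}.
\end{proof}

\section{Proofs of Theorems \ref{thm:zero-one} and \ref{thm:kernel}}\label{app:kernel}

\subsection{Proof of Theorem \ref{thm:zero-one}}
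For suitable $W$ and $n$ we can write $f(x)=\ell(\Xi_x)$, where $\ell$ is a linear form on the finite-dimensional space $\fA[t]/(t^n)$.
For small $t$, formula \eqref{eq:R} is defined for all $u,\lambda\in[0,1]$.
So $R(u,\lambda)$ and $R^-(u,\lambda)$ act on this space, and \eqref{eq:step} holds in it.
Both operators are polynomials in $\lambda$ with coefficients continuous in $u$.
Their differences from the identity are divisible by $\lambda$, and strictly raise the sum of the weight and the degree in $t$.
A product of $W+n$ such differences vanishes.
Therefore arbitrary products of these operators, and their inverses, have uniformly bounded degree in $\lambda$.

Let $I$ be the set of irrational numbers in $(0,1)$.
For $\theta=[0;a_1,a_2,\ldots]\in I$ and $u\in[0,1]$, put $\gamma_{-1}=u$, $\gamma_0=1$ and $\gamma_{s+1}=a_{s+1}\gamma_s+\gamma_{s-1}$.
Let $R_s$ be $R(\gamma_s/\gamma_{s+1},\lambda/\gamma_s)$ for even $s$, and $R^-(\gamma_s/\gamma_{s+1},\lambda/\gamma_s)$ for odd $s$.
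We have $R_s=\mathrm{id}+O(1/\gamma_s)$ and $\gamma_s\gg2^{s/2}$.
Hence
\[\mathsf P(u,\theta,\lambda)=\lim_{s\to\infty}R_s\cdots R_1R_0\]
converges uniformly.
This operator and its inverse are polynomials in $\lambda$ of bounded degree, whose coefficients are bounded and continuous on $[0,1]\times I$.

Let $x=[0;a_1,a_2,\ldots]\in I$ have convergents $b_s/c_s$, with $(b_{-1},c_{-1})=(1,0)$ and $(b_0,c_0)=(0,1)$.
Put
\[u_s=\frac{c_{s-1}}{c_s}=[0;a_s,\ldots,a_1],\qquad\theta_s=[0;a_{s+1},a_{s+2},\ldots],\qquad x_s(\theta)=\frac{b_s+\theta b_{s-1}}{c_s+\theta c_{s-1}}.\]
Thus $x=x_s(\theta_s)$.
Let $s$ be even.
Applying \eqref{eq:step} along the convergents of $x_s(\theta)$, we get $\Xi_{x_s(\theta)}=\mathsf P(u_s,\theta,1/c_s)F_{b_s/c_s}$.
Define finitely many bounded continuous functions $g_j$ on $[0,1]\times I\times I$ by
\[\ell\big(\mathsf P(u,\theta,\lambda)\,\mathsf P(u,\theta',\lambda)^{-1}\,\Xi_x\big)=\sum_jg_j(u,\theta,\theta')\lambda^j.\]
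They depend on $x$ but not on $s$, and
\begin{equation}\label{eq:zoom}
f(x_s(\theta))=\sum_jg_j(u_s,\theta,\theta_s)\,c_s^{-j}\qquad(s\text{ even},\ \theta\in I).
\end{equation}

By periodicity, the zero set $Z$ of $f$ in $I$ has positive measure.
The Gauss map is mixing \cite[\S4]{Bil}, so its square is ergodic.
Hence for almost every $x$, every finite block of partial quotients occurs infinitely often at even positions.
For such $x$, the points $(u_s,\theta_s)$ with $s$ even visit every non-empty open subset of $[0,1]^2$ infinitely often.
Choose such an $x$ which is also a Lebesgue density point of $Z$.

Suppose that some $g_j$ is not identically zero, and take the least such $j$.
There are open intervals $I_1,I_2,I_3\subset(0,1)$ such that $|g_j|$ has a positive lower bound on $I_1\times(I_2\cap I)\times(I_3\cap I)$.
For infinitely many even $s$ we have $(u_s,\theta_s)\in I_1\times I_3$.
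If such an $s$ is large, \eqref{eq:zoom} shows that $Z$ does not meet $x_s(I_2)$.
The intervals $x_s((0,1))$ contain $x$ and shrink to it.
Since $|dx_s/d\theta|$ varies by a factor of at most $4$, the set $x_s(I_2)$ occupies a proportion at least $|I_2|/4$ of $x_s((0,1))$.
This contradicts the choice of $x$ as a density point.

So all $g_j$ vanish, and \eqref{eq:zoom} with $s=0$ gives $f=0$ on $I$.
By periodicity and Proposition \ref{prop:convergence}, $f$ vanishes at every cut.
\qed

\subsection{Proof of Theorem \ref{thm:kernel}}
We have already seen that $(1-q)\cZ_{k-1}^{\mathcal O_n}\subset\ker\phi_x$.
The spaces $\cZ_k^{\mathcal O_n}$ have countably many elements in all.
So, by Theorem \ref{thm:zero-one}, almost every $x$ has the following property for all $k$ and $n$: if $\phi_x(w)=0$, then $\phi_{x'}(w)=0$ for every cut $x'$.
Let $w$ be such an element.
We may assume that it is a combination of the elements \eqref{eq:generators} with $g=0$.

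Let $r=b/p$ with $p$ prime.
Expand \eqref{eq:exact} in $t$, express $F_r$ through $\tH_r$ by \eqref{eq:HF}, and substitute
\[t=\frac p{2\pi i}\log\Big(1+\frac{2\pi i\tau}p\Big)\]
in the coefficients.
The result is
\[t^l\xi_{r^+}(\kk;t)\equiv\tau^l\tH_r(\kk;t)+\sum_{g,l',\bl}\alpha_{g,l',\bl}\,\tau^{l'}p^{-g}\tH_r(\bl;t)\mod t^n.\]
Here the sum is finite, $g\ge1$, $g+\wt(\bl)-l'=\wt(\kk)-l$, and the complex constants $\alpha_{g,l',\bl}$ do not depend on $r$.
Compare this with \eqref{eq:normalized}.
We find a formal $\C$-linear combination $w'$ of the generators of $\cZ_{k-1}^{\mathcal O_n}$, independent of $r$, such that
\[0=\phi_{r^+}(w)\equiv\varpi^k\big(w_p+(1-q)w'_p\big)\big|_{q=q_r(t)}\mod t^n.\]
Here $w_p$ and $w'_p$ denote the corresponding rational functions of $q$.

As $b$ varies, $q_r(0)$ runs over all primitive $p$-th roots of unity, and $t$ is a local coordinate at each of them.
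Thus $w_p+(1-q)w'_p$, multiplied by a power of $[1][2]\cdots[p-1]$, is a polynomial divisible by $[p]^n$ in $\C[q]$.
Fix a $\Q$-linear map $\C\to\Q$ sending $1$ to $1$, and apply it to the coefficients.
It preserves divisibility by $[p]^n$ and leaves $w$ unchanged.
It replaces $w'$ by a rational combination $w''\in\cZ_{k-1}^{\mathcal O_n}$.
Since $[p]^n$ is monic, the divisibility holds in $\Z_{(p)}[q]$ for all large $p$.
Therefore $w=-(1-q)w''$ in $\cQ_n$.
\qed

\end{document}
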